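\documentclass[11pt]{amsart}

\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\CC{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\cd{\overline{\mathbb D}}
\newcommand\cb{\overline{\mathbb B}{}^n}
\newcommand\Area{\mathrm{Area}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[An embedded disc with small area and dense boundary]
{An elementary construction of an embedded holomorphic disc in the ball with small area and dense boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
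\keywords{Holomorphic disc, proper embedding, Blaschke--Potapov factor}
\subjclass[2020]{32H02; 32H35, 30J10}

\begin{document}

\begin{abstract}
We give a short proof of Forstneri\v c's theorem that the unit ball of $\CC^n$, $n>1$, contains a properly embedded holomorphic disc of arbitrarily small area whose boundary is an injectively immersed curve, dense in the sphere. The disc is obtained from a small affine disc by multiplying with a sequence of Blaschke--Potapov factors. The proof uses only linear algebra and basic function theory of one variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof of a theorem of Forstneri\v c \cite[Theorem 1.1]{Forstneric2019}, which settled a question of Bracci. We write $\D$ for the open unit disc in $\CC$ and $\B^n$ for the open unit ball in $\CC^n$. The slit plane
\[
	\Omega=\CC\setminus[1,+\infty)
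\]
is an open neighborhood of $\cd\setminus\{1\}$.

\begin{theorem}\label{th:main}
Let $n>1$ and $\epsilon>0$. There is a holomorphic map $F\colon\Omega\to\CC^n$ such that
\begin{itemize}
\item[\rm (i)] $F$ is an injective immersion on $\cd\setminus\{1\}$,
\item[\rm (ii)] $F$ restricts to a proper embedding $\D\hookrightarrow\B^n$,
\item[\rm (iii)] $\Area(F(\D))<\epsilon$, and
\item[\rm (iv)] $F(b\D\setminus\{\pm1\})$ is a dense subset of the sphere $b\B^n$.
\end{itemize}
\end{theorem}

The theorem in \cite{Forstneric2019} is stated with two exceptional boundary points $\pm1$, and it is observed there that one suffices. As in that paper, $F$ is transverse to the sphere along $b\D\setminus\{1\}$ and stays injective on a neighborhood of $\cd\setminus\{1\}$; see Remark \ref{rem:nbhd}. By a theorem of Berndtsson \cite[Theorem 1.1]{Berndtsson1980}, properly embedded discs of finite area in $\B^2$ are zero sets of bounded holomorphic functions. Hence we also recover \cite[Corollary 1.2]{Forstneric2019}.

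\begin{corollary}
Some bounded holomorphic function on $\B^2$ vanishes exactly on an embedded disc of finite area whose boundary curve is injectively immersed and dense in $b\B^2$.
\end{corollary}

Proper discs of small area which cluster on the whole sphere, but need not be embedded, were found by Globevnik and Stout \cite[Theorem VI.1]{GlobevnikStout1986}. Injectivity is the hard part when $n=2$, since a small perturbation cannot remove a double point. The only earlier proof of the embedded version that we know of is the original one. It constructs a dense, injectively immersed, real analytic Legendrian curve in the sphere, complexifies it, and pushes the resulting strip into the ball by scalar multipliers. The induction which keeps the strip embedded relies on Mergelyan's theorem, on parametric transversality, and on a refinement of the lemma of Forstneri\v c and Wold \cite{ForstnericWold2009} on exposing boundary points by conformal maps.

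From these works we keep the idea that a disc can follow a complex tangential arc at almost no cost in area, and from \cite{Forstneric2019} the plan of prolonging an embedded disc repeatedly at a boundary point. The simplification is that each prolongation is given by a formula. Suppose that $f$ is a rational embedding of $\cd$ with $|f|=1$ on $b\D$, let $p=f(1)$, and let $q\ne p$ be a point of the sphere whose Hermitian product with $p$ is real. If $P$ is the orthogonal projection onto $\CC(p-q)$, we replace $f$ by
\begin{equation}\label{eq:intro}
	f_a(z)=(I-P)f(z)+\frac{a-z}{1-az}\,Pf(z),
\end{equation}
with $a<1$ close to $1$. This map again sends the circle into the sphere, so the parameter domain never changes. It satisfies $f_a(1)=q$, and the area grows by less than $|p-q|^2$. A fixed distance can therefore be covered in $N$ steps at a total cost of order $1/N$. The component $(I-P)f$ is left untouched, which prevents double points as long as the complex line through $p$ and $q$ is neither a secant nor a tangent of the disc.

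In Sect.\ \ref{sec:position} we show that short chords of a generic complex tangential great circle provide such lines. Sect.\ \ref{sec:factor} treats the operation \eqref{eq:intro}, and in Sect.\ \ref{sec:proof} we iterate it.

The operation itself is classical. It is multiplication by an elementary factor of Potapov \cite{Potapov1955}, and it is the one variable case of D'Angelo's tensor product on a subspace; see \cite{DAngelo2021} and \cite[Sect.\ 5]{DAngeloHuoXiao2017}. Its effect on the area is a special case of Carleson's formula for the Dirichlet integral \cite{Carleson1960}, and its limit as $a\to1$ is a simple example of the bubbling of discs in the sense of Gromov \cite{Gromov1985}. Everything that we need about it is proved below.

Our method depends on the unitary symmetry of the ball. It does not address the question about general strongly pseudoconvex domains in \cite[Problem 1.5]{Forstneric2019}, and it neither uses nor reproves the Legendrian approximation theorem of that paper.

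\section{A general position result for chords}\label{sec:position}

Fix $n>1$, and let $\langle Z,W\rangle=\sum_j Z_j\overline W_j$ on $\CC^n$. By a \emph{line} we mean a complex affine line. For a holomorphic map $f$ from an open subset of $\CC$ to $\CC^n$ we set
\[
	f[z,w]=\frac{f(z)-f(w)}{z-w}\quad (z\ne w),\qquad f[z,z]=f'(z).
\]
This expression is symmetric and continuous in $(z,w)$. The map $f$ is an injective immersion on a set $X$ if and only if $f[z,w]\neq0$ on $X\times X$. By the Cauchy estimates, locally uniform convergence of maps implies locally uniform convergence of their divided differences. In particular, an injective immersion on a compact set remains one after a holomorphic perturbation that is small enough on a fixed neighborhood of the set.

\begin{definition}\label{def:admissible}
A rational map $f$ with values in $\CC^n$ is \emph{admissible} if its poles in $\CC$ lie in $(1,+\infty)$, it is an injective immersion on $\cd$, and $|f|=1$ on $b\D$. A line $L$ is \emph{free} for $f$ if $L\cap f(\cd)=\{f(1)\}$ and $f'(1)$ is not parallel to $L$. Equivalently, $f(1)\in L$ and none of the vectors $f[z,1]$, $z\in\cd$, is parallel to $L$.
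\end{definition}

If $f$ is admissible, then $|f|<1$ on $\D$ by the maximum principle. The harmonic function $\Re\langle f,f(1)\rangle$ is thus less than $1$ on $\D$ and equals $1$ at the point $1$, so the Hopf lemma gives
\begin{equation}\label{eq:Hopf}
	\Re\langle f'(1),f(1)\rangle>0.
\end{equation}
To a point $p\in b\B^n$ we associate the great sphere
\[
	S_p=\{q\in b\B^n:\langle q,p\rangle\in\R\}.
\]

\begin{lemma}\label{lem:chords}
Let $f$ be admissible and $p=f(1)$. For every $q$ in a dense subset of $S_p$ and every $\eta>0$ there are distinct points $p=p_0,p_1,\ldots,p_N=q$ in $b\B^n$ with the following properties, where $L_j$ is the line through $p_{j-1}$ and $p_j$:
\begin{itemize}
\item[\rm (1)] $p_j\in S_{p_{j-1}}$ for $j=1,\dots,N$, and $\sum_{j=1}^N|p_j-p_{j-1}|^2<\eta$;
\item[\rm (2)] $L_j\cap L_k\cap\cb=\varnothing$ if $|j-k|\ge2$;
\item[\rm (3)] $L_1$ is free for $f$, and $L_2,\ldots,L_N$ are disjoint from $f(\cd)$.
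\end{itemize}
\end{lemma}

\begin{proof}
The function $\langle f,p\rangle$ is nonconstant by \eqref{eq:Hopf}, so its imaginary part does not vanish identically on $b\D$. Being real analytic, it has finitely many zeros there. Hence $f(\cd)\cap S_p$ is finite. Every $q\in S_p\setminus\{\pm p\}$ can be written uniquely as $q=\gamma(T)$, where $0<T<\pi$ and
\[
	\gamma(t)=p\cos t+e\sin t,\qquad |e|=1,\quad \langle e,p\rangle=0.
\]
The vectors $e$ form a sphere of dimension $2n-3\ge1$. After discarding finitely many of them we are left with a dense set of $q\in S_p$ for which the arc $E=\gamma([0,T])$ meets $f(\cd)$ only at $p$. Fix such a point $q$. For a large integer $N$ put
\[
	h=\frac{T}{2N},\qquad p_j=\gamma(2jh),\qquad t_j=(2j-1)h,\qquad m_j=\gamma(t_j).
\]
Since $\langle\gamma(s),\gamma(t)\rangle=\cos(s-t)$ and $|p_j-p_{j-1}|\le \pi/N$, condition (1) holds when $\pi^2/N<\eta$. Moreover,
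\begin{equation}\label{eq:Lj}
	L_j=\{Z\in\CC p+\CC e:\langle Z,m_j\rangle=\cos h\}.
\end{equation}

In the coordinates $Z=Z_1p+Z_2e$ this equation reads $Z_1\cos t_j+Z_2\sin t_j=\cos h$. For $j\ne k$ we have $\sin(t_j-t_k)\ne0$, so $L_j$ and $L_k$ meet in a single point, whose coordinates are real. If it lies in $\cb$, then it belongs to both chords $[p_{j-1},p_j]$ and $[p_{k-1},p_k]$ of the unit circle in $\R p+\R e$. These chords are disjoint when $|j-k|\ge2$, which proves (2).

On the compact set $\cd\times E$ the function $(z,m)\mapsto|f(z)-m|$ vanishes only at $(1,p)$. By \eqref{eq:Hopf} there is therefore a number $\delta>0$ such that
\begin{equation}\label{eq:delta}
	\Re\langle f[z,1],m\rangle>0\quad\text{whenever } z\in\cd,\ m\in E,\ |f(z)-m|\le\delta.
\end{equation}
Take $N$ so large that also $h\le\delta$, and suppose that $f(z)\in L_j$ for some $z\in\cd$. By \eqref{eq:Lj} we have $|f(z)-m_j|^2\le2-2\cos h\le h^2$, so the number $c=\langle f[z,1],m_j\rangle$ has positive real part by \eqref{eq:delta}. On the other hand,
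\[
	(z-1)c=\langle f(z)-p,m_j\rangle=\cos h-\cos t_j\ge0.
\]
It follows that $\Re z\ge1$. Hence $z=1$, and then $t_j=h$, that is, $j=1$. In this remaining case $\langle f'(1),m_1\rangle=c\ne0$, so $f'(1)$ is not parallel to $L_1$. This proves (3).
\end{proof}

\section{A lemma on Blaschke--Potapov factors}\label{sec:factor}

Let $f$ be admissible, $p=f(1)$, and $q\in S_p\setminus\{p\}$. Denote by $P$ the orthogonal projection onto $\CC(p-q)$, and let $Q=I-P$. As $\langle q,p\rangle$ is real, the vectors $p-q$ and $p+q$ are orthogonal, whence
\[
	Pp=\tfrac12(p-q),\qquad Qp=\tfrac12(p+q).
\]
The line $L$ through $p$ and $q$ meets the closed ball in the disc
\[
	\Delta=L\cap\cb=\{Qp+\zeta Pp:\zeta\in\cd\}.
\]
For $0<a<1$ define
\[
	\beta_a(z)=\frac{a-z}{1-az},\qquad B_a(z)=Q+\beta_a(z)P,\qquad f_a(z)=B_a(z)f(z).
\]
The matrix $B_a(z)$ has norm at most $1$ for $z\in\cd$ and is unitary for $z\in b\D$. We shall use the identities
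\begin{equation}\label{eq:beta}
	1-\beta_a(z)=\frac{(1-a)(1+z)}{1-az},\qquad 1+\beta_a(z)=\frac{(1+a)(1-z)}{1-az}.
\end{equation}
The first one shows that
\begin{equation}\label{eq:conv}
	f_a\to f\quad\text{locally uniformly on $\Omega$ as $a\to1$}.
\end{equation}
Write $A(g)=\int_\D|g'|^2\,dx\,dy$. This is the area of $g(\D)$ when $g$ is holomorphic and injective on $\D$.

\begin{lemma}\label{lem:factor}
Assume that $L$ is free for $f$. For all $a$ sufficiently close to $1$,
\begin{itemize}
\item[\rm (a)] $f_a$ is admissible and $f_a(1)=q$,
\item[\rm (b)] $A(f_a)<A(f)+|p-q|^2$, and
\item[\rm (c)] $|f_a|>|f|-|p-q|^2$ on $\cd$.
\end{itemize}
Given a line $L'$ disjoint from $f(\cd)$, the following also hold for all $a$ sufficiently close to $1$:
\begin{itemize}
\item[\rm (d)] if $L'\cap\Delta=\varnothing$, then $L'$ is disjoint from $f_a(\cd)$;
\item[\rm (e)] if $q\in L'$, then $L'$ is free for $f_a$.
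\end{itemize}
\end{lemma}

\begin{proof}
(a) The only possible new pole is $1/a$. We have $|f_a|=1$ on $b\D$ and $f_a(1)=Qp-Pp=q$. Since $L$ is free, $Qf[1,w]\ne0$ for all $w\in\cd$. By compactness there is a relatively open neighborhood $V\subset\cd$ of $1$ such that $Qf[z,w]\ne0$ on $V\times\cd$. But $Qf_a=Qf$, so for every $a$ we get $f_a[z,w]\ne0$ whenever one of the points $z,w\in\cd$ lies in $V$. On the remaining compact set $(\cd\setminus V)^2$ the same holds for $a$ near $1$, by \eqref{eq:conv} and because $f[z,w]\neq0$ there.

\smallskip
(b) If $g(z)=\sum_k c_kz^k$ is holomorphic near $\cd$, then, with $z=e^{i\theta}$,
\[
	A(g)=\pi\sum_k k|c_k|^2=\frac12\int_0^{2\pi}\langle zg'(z),g(z)\rangle\,d\theta.
\]
On $b\D$ we have $\langle zf_a',f_a\rangle=\langle zf',f\rangle+z\beta_a'\overline{\beta_a}\,|Pf|^2$, and $z\beta_a'\overline{\beta_a}=(1-a^2)/|z-a|^2$ is the Poisson kernel at $a$. Therefore, as $a\to1$,
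\[
	A(f_a)-A(f)=\frac12\int_0^{2\pi}\frac{1-a^2}{|z-a|^2}\,|Pf(z)|^2\,d\theta
	\ \longrightarrow\ \pi|Pp|^2=\frac\pi4|p-q|^2<|p-q|^2 .
\]

\smallskip
(c), (d) Let $\delta>0$. For $z\in\cd$ the point $B_a(z)p$ lies in $\Delta$, and $|f_a(z)-B_a(z)p|\le|f(z)-p|$. The right hand side is less than $\delta$ in a neighborhood of $1$ which does not depend on $a$. Outside this neighborhood we use \eqref{eq:conv}. Thus, for $a$ near $1$, every $z\in\cd$ satisfies
\[
	\operatorname{dist}(f_a(z),\Delta)<\delta\qquad\text{or}\qquad|f_a(z)-f(z)|<\delta.
\]
All points of $\Delta$ have norm at least $|Qp|\ge|Qp|^2=1-\frac14|p-q|^2$, so the choice $\delta=\frac12|p-q|^2$ gives (c). Taking for $\delta$ the distance from $L'$ to the compact set $f(\cd)\cup\Delta$ gives (d).

\smallskip
(e) Let $Q'$ be the orthogonal projection whose kernel is the direction of $L'$. Since $L'$ contains $q$ but not $p$, we have $Q'Pp\ne0$. Dividing the identity
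\[
	f_a(z)-q=B_a(z)\bigl(f(z)-p\bigr)+\bigl(1+\beta_a(z)\bigr)Pp
\]
by $z-1$ and using \eqref{eq:beta}, we obtain
\[
	f_a[z,1]=B_a(z)f[z,1]-\frac{1+a}{1-az}\,Pp,\qquad z\in\cd.
\]
The first term on the right is bounded independently of $z$ and $a$, while the coefficient of $Pp$ tends to infinity as $(z,a)\to(1,1)$. Hence there is a relatively open neighborhood $V'\subset\cd$ of $1$ such that $Q'f_a[z,1]\ne0$ for all $z\in V'$ and all $a$ near $1$. For $z\in\cd\setminus V'$ and $a$ near $1$ we have $f_a(z)\notin L'$, by \eqref{eq:conv} and because $L'$ misses $f(\cd)$. So $Q'f_a[z,1]\ne0$ for these $z$ as well.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Together, the two lemmas allow us to move the point $f(1)$ into any open subset of the sphere.

\begin{lemma}\label{lem:main}
Let $f$ be admissible, $\omega\subset b\B^n$ a nonempty open set, $K\subset\Omega$ a compact set, and $\eta>0$. There is an admissible map $g$ with $g(1)\in\omega$ such that
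\begin{equation}\label{eq:close}
	|g-f|<\eta\ \text{ on } K,\qquad |g|>|f|-\eta\ \text{ on }\cd,\qquad A(g)<A(f)+\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=f(1)$, and suppose first that $\omega$ meets $S_p$. Take points $p_0,\ldots,p_N$ and lines $L_1,\ldots,L_N$ as in Lemma \ref{lem:chords}, with $p_N\in\omega$. We construct admissible maps $g_0=f,g_1,\ldots,g_N$ such that $g_j(1)=p_j$ and, for $j<N$,
\begin{equation}\label{eq:invariant}
	\text{$L_{j+1}$ is free for $g_j$, and $L_k\cap g_j(\cd)=\varnothing$ for $j+2\le k\le N$.}
\end{equation}
For $j=0$ this is Lemma \ref{lem:chords}(3). Given $g_{j-1}$, apply Lemma \ref{lem:factor} to it with $q=p_j$ and $L=L_j$, and let $g_j$ be the resulting map for $a$ close to $1$. The lines $L_k$ with $k>j$ miss $g_{j-1}(\cd)$. Among them, $L_{j+1}$ contains $p_j$, and the others miss $L_j\cap\cb$ by Lemma \ref{lem:chords}(2). Thus (e) and (d) give \eqref{eq:invariant}. By \eqref{eq:conv} we may also require that $|g_j-g_{j-1}|<\eta/N$ on $K$. In view of (b), (c), and Lemma \ref{lem:chords}(1), the map $g=g_N$ satisfies \eqref{eq:close}.

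In general, pick $u\in\omega$. The spheres $S_p$ and $S_u$ are cut out by real hyperplanes through the origin of $\R^{2n}$, $2n\ge4$, so they have a common point $q_0$. For $q\in b\B^n$ put $u_q=u-i(\Im\langle u,q\rangle)\,q$. Then $\langle u_q,q\rangle$ is real, and $u_q\to u$ as $q\to q_0$. Hence $u_q/|u_q|\in S_q\cap\omega$ for all $q$ in an open neighborhood $\omega'\subset b\B^n$ of $q_0$. Now apply the first case twice with $\eta/2$ in place of $\eta$: once to reach $\omega'$, and once more to reach $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\omega_1=b\B^n,\omega_2,\omega_3,\ldots$ be a base of nonempty open sets for the topology of the sphere. Exhaust $\Omega$ by compact sets $K_0,K_1,\ldots$, each contained in the interior of the next. Put $\eta_0=\epsilon/2$ and start with the admissible map
\[
	f_1(z)=\bigl(rz,\sqrt{1-r^2},0,\ldots,0\bigr),
\]
where $0<r<1$ and $A(f_1)=\pi r^2<\epsilon/2$.

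Suppose that $f_k$ is admissible and $f_k(1)\in\omega_k$. Choose $z_k\in b\D\setminus\{\pm1\}$ with $f_k(z_k)\in\omega_k$. Then choose $0<\eta_k\le\eta_{k-1}/2$ so small that
\begin{itemize}
\item[(A$_k$)] every holomorphic map $G\colon\Omega\to\CC^n$ with $|G-f_k|\le2\eta_k$ on $K_k$ is an injective immersion on $\cd\cap K_{k-1}$, and
\item[(B$_k$)] every point of $b\B^n$ at distance at most $2\eta_k$ from $f_k(z_k)$ belongs to $\omega_k$.
\end{itemize}
Let $f_{k+1}$ be the map given by Lemma \ref{lem:main} for the data $f_k$, $\omega_{k+1}$, $K_k\cup\{z_1,\ldots,z_k\}$, and $\eta_k$.

Since $\sum_{j\ge k}\eta_j\le2\eta_k$, the sequence $f_k$ converges locally uniformly on $\Omega$ to a holomorphic map $F$, and for every $k$ we have
\begin{align}
	|F-f_k|&\le2\eta_k &&\text{on } K_k\cup\{z_k\}, \label{eq:lim1}\\
	|f_k|-2\eta_k\le|F|&\le1 &&\text{on }\cd\setminus\{1\}. \label{eq:lim2}
\end{align}
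Property (i) follows from \eqref{eq:lim1} and (A$_k$). In particular $F$ is nonconstant, so $F(\D)\subset\B^n$ by the maximum principle. By \eqref{eq:lim2}, $\liminf_{|z|\nearrow1}|F(z)|\ge1-2\eta_k$ for every $k$. Hence $F\colon\D\to\B^n$ is proper and $|F|=1$ on $b\D\setminus\{1\}$. Together with (i) this gives (ii). Fatou's lemma yields
\[
	\Area(F(\D))=A(F)\le\liminf_{k\to\infty}A(f_k)\le\pi r^2+\sum_{k\ge1}\eta_k<\epsilon,
\]
which is (iii). Finally, \eqref{eq:lim1} and (B$_k$) show that $F(z_k)\in\omega_k$ for every $k$, and (iv) follows.
\end{proof}

\begin{remark}\label{rem:nbhd}
Put $X=\cd\setminus\{1\}$. By the Hopf lemma the radial derivative of $|F|^2$ is positive on $b\D\setminus\{1\}$. So $F$ is transverse to the sphere there, and $X$ has an open neighborhood $W\subset\Omega$ such that $F'\ne0$ on $W$ and $|F|>1$ on $W\setminus X$. If $F$ is injective on a compact set $C\subset W$, it is then injective on $C\cup X$. Being an immersion, it is also injective on some compact neighborhood in $W$ of $C\cup(\cd\cap K_k)$, for any given $k$. Starting with $C=\varnothing$ and repeating this for $k=1,2,\ldots$, we get an increasing sequence of compact sets whose union $U$ is an open neighborhood of $X$. The map $F|_U$ is an injective immersion, and $F(U)\cap\B^n=F(\D)$.
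\end{remark}

\end{document}
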